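\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ee}{{\bf e}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\HH}{\widehat{H}}
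\newcommand{\GG}{\widehat{G}}

\title{Bulk-boundary correspondence for the eigenvalues\\ of line-gapped non-hermitian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A line-gapped non-hermitian lattice Hamiltonian has a strong index, but the eigenvalues of its finite samples are too unstable to be controlled by homotopy arguments. It is proved in every dimension $d\geq 2$ that a non-zero index forces order $L^{d-1}$ eigenvalues into the gap of a sample of size $L$, provided that the hoppings near the boundary carry an arbitrarily weak disorder. Without disorder this is false: every finite-range Chern insulator admits bounded local non-hermitian boundary conditions for which large cubes keep almost all of the bulk line-gap.
\end{abstract}

\section{Overview}
\label{sec-Intro}

Cerjan, Koekenbier and Schulz-Baldes \cite{CKS} showed that the strong index of a line-gapped non-hermitian Hamiltonian is half the signature of a finite matrix, the spectral localizer. This number matters, for instance for topological lasers, because a sample with non-zero index is expected to have boundary modes in the gap. For selfadjoint half-space operators this bulk-boundary correspondence is a theorem \cite{KRS,PS}, and it extends to bosonic systems \cite{PeS}. For a general line-gapped Hamiltonian it is usually justified by a deformation to a selfadjoint one \cite{KSUS,YM}. Such an argument does not produce eigenvalues of a finite sample, since the resolvent of a non-normal matrix can be exponentially large far from its spectrum. Indeed the boundary eigenvalues are strongly affected by the skin effect and have mainly been analyzed model by model \cite{YSW,BZ}. It has therefore been proposed to use singular values instead \cite{HBR,Sir}. General results on the limiting eigenvalue density \cite{PIBB} concern the order of the volume, at which boundary modes are not seen. The present paper proves that the correspondence holds for the eigenvalues themselves under generic boundary conditions, in all dimensions and with the sharp order of growth, and that it fails under specially tuned ones.

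\vspace{.2cm}

Let us describe the setting. The Hilbert space is $\ell^2(\ZM^d,\CM^q)$ with $d\geq 2$. Its standard basis vectors $a,b,\ldots$ are called orbitals, and $|a-b|$ is the distance of their sites. An integer range $r\geq 1$ is fixed. For even $d$, a {\it bond} is an ordered pair $(a,b)$ with $|a-b|\leq r$, where $a=b$ is allowed. For odd $d$ a chiral symmetry is imposed: half of the orbitals at each site have the sign $+$, the others have the sign $-$, and the two orbitals of a bond must in addition have opposite signs. A matrix is {\it $M$-local} if its entries vanish off the bonds and have modulus at most $M$. The bulk Hamiltonian $H$ is $M$-local and has a line-gap $g>0$, namely
\begin{equation}
\label{eq-Gap}
\|(H+\imath s\one)^{-1}\|\;\leq\;g^{-1}\;,\qquad s\in\RM\;.
\end{equation}
Neither periodicity nor ergodicity is assumed.

\vspace{.2cm}

The index is that of \cite{CKS}. Let $D=\sum_{j=1}^d\Gamma_j(X_j-y_j)$ be the Dirac operator with center $y\in\RM^d\setminus\ZM^d$, built from the position operators and irreducible selfadjoint Clifford generators. For even $d$, let $F=F_y$ be the unitary phase of the lower off-diagonal block of $D$, and let $P$ be the Riesz projection of $H$ for the left half-plane. For odd $d$, let $F={\rm sgn}(D)$ and $E=\frac12(\one+F)$, and write $H=\binom{0\;\;B}{A\;\;0}$ in the chiral grading. Then
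$$
\Ind(H)\;=\;
\begin{cases}
\Ind\big(PFP^*|_{\Ran(P)}\big)\;, & d\mbox{ even}\;,\\
\Ind(EAE+\one-E)\;, & d\mbox{ odd}\;.
\end{cases}
$$
This does not depend on $y$, because a change of $y$ is a compact perturbation of $F$.

\vspace{.2cm}

The samples are $\Lambda=L\Oo\cap\ZM^d$ for a bounded Lipschitz domain $\Oo\subset\RM^d$, and $H_\Lambda$ is the restriction of $H$ to $\Lambda$. A matrix on $\Lambda$ has {\it depth} $w$ if it only involves orbitals within distance $w$ of $\ZM^d\setminus\Lambda$. A {\it cut} is a connected open set $U\subset\{|\Re e(z)|<g'\}$, for some $g'<g$, on which $\Im m(z)$ is unbounded both above and below. For odd $d$ it is also required that $0\in U$. Any thin strip around the imaginary axis is a cut. Finally, $\Nn_U(\cdot)$ is the number of eigenvalues in $U$, counted with algebraic multiplicity.

\begin{theorem}
\label{theo-Main}
Let $d\geq 2$ and let $H$ be $M$-local and line-gapped with $\Ind(H)\neq0$. Fix $\Oo$, a cut $U$, a depth $w$, and numbers $\epsilon\in(0,M]$ and $\lambda\in(0,1]$. Then there are $R_0,L_0,c,C>0$ such that the following holds for $L\geq L_0$. Let $W$ be any $M$-local matrix of depth $w$. Let $V$ be a random $M$-local matrix with independent entries such that, on each bond within distance $R_0$ of $\ZM^d\setminus\Lambda$, the law of $V_{ab}$ is at least $\lambda$ times the uniform law on $\{v\in\CM:|v|\leq\epsilon\}$. Then
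\begin{equation}
\label{eq-Main}
\PM\Big(\Nn_U(H_\Lambda+W+V)\,\geq\,c\,L^{d-1}\Big)\;\geq\;1-e^{-cL^{d-1}}\;.
\end{equation}
If $V$ has depth $R_0$, then also $\Nn_U(H_\Lambda+W+V)\leq CL^{d-1}$ for every realization.
\end{theorem}

For a selfadjoint system the boundary spectrum is there for every boundary condition. The second result shows that here $V$ cannot be omitted.

\begin{theorem}
\label{theo-Counter}
Let $d$ be even, let $H=H^*$ be $M$-local with gap $g$ and any index, and let $0<g'<g$. For every sufficiently large cube $\Lambda$ there is a matrix $W$ such that $H_\Lambda+W$ has no eigenvalue with $|\Re e(z)|\leq g'$. The range, the depth and the entries of $W$ are bounded independently of $\Lambda$.
\end{theorem}

Several comments are in order. First, the cut in Theorem~\ref{theo-Main} may be thin and curved, so for even $d$ the boundary eigenvalues obstruct every passage between the two parts of the bulk spectrum. By \cite{CKS}, the hypothesis $\Ind(H)\neq0$ can be checked from one finite signature. Second, the eigenvalues of a sample do not change under conjugation by $e^{\mu\cdot X}$ with $\mu\in\RM^d$, and the assumptions on $W$ and $V$ persist with other constants. It is thus enough that $e^{\mu\cdot X}He^{-\mu\cdot X}$ has a line-gap and a non-zero index for some $\mu$. This covers non-Bloch Chern numbers as in \cite{YSW} and their analogues in higher dimensions. Third, the result has limitations. The constants $c$ and $R_0$ come from a compactness argument and are not explicit. The disorder has to be complex and has to act on the hoppings. Purely on-site disorder, the unperturbed restriction $H_\Lambda$ and $\ZM_2$-invariants are not treated.

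\vspace{.2cm}

The proof of Theorem~\ref{theo-Main} goes by contradiction and never estimates the resolvent of a sample inside the gap. If there are too few eigenvalues, a lemma on plurisubharmonic functions (Section~\ref{sec-Cont}) shows that certain minors of the resolvent of an infinite system with boundary continue analytically from large $|z|$ through the cut (Section~\ref{sec-Minors}). Products of resolvent entries along closed loops then continue as well and decay exponentially (Section~\ref{sec-Loops}). These products are invariant under diagonal similarities and hence insensitive to the skin effect. The index is a sum over loops, and moving the center $y$ out of the sample shows that it vanishes (Sections~\ref{sec-Even} and \ref{sec-Odd}). Theorem~\ref{theo-Counter} is proved in Section~\ref{sec-Counter} by building a feedback circuit into the boundary.

\vspace{.2cm}

Some ingredients have well-known predecessors. The use of $\log|\det|$ to count eigenvalues of randomly perturbed non-normal operators is standard, see {\it e.g.} \cite{HS}. That absence of zeros yields decay of correlations is an idea from statistical mechanics \cite{PL,DS}. The control of cycle products by principal minors is known in algebraic form \cite{LS}. The circuit in Section~\ref{sec-Counter} is a spatially local version of pole placement by a Bezout identity \cite{Vid}.

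\section{Reduction to random patches}
\label{sec-Patches}

Up to Section~\ref{sec-Odd}, the data of Theorem~\ref{theo-Main} are fixed. Set $T=10Mq(2r+1)^d$, so that any matrix of range $r$ with entries bounded by $5M$ has norm at most $\frac T2$. Choose a polygonal path $\gamma\subset U$ from a point with $\Im m(z)<-T$ to a point with $\Im m(z)>T$, passing through $0$ if $d$ is odd. Let $U_0$ be a connected open neighborhood of $\gamma$ with compact closure in $U$, and set
$$
\Dd_\infty\;=\;\{|z|>T\}\;,\qquad \Dd\;=\;U_0\cup\Dd_\infty\;.
$$
Then $\Dd$ is connected, and by \eqref{eq-Gap} the resolvent of $H$ is uniformly bounded on $\Dd$.

\vspace{.2cm}

Let $B_k(p)$ be the set of sites within distance $k$ of $p$. Given a finite set $\Lambda$, a matrix $\HH$ on it and a constant $\vartheta\geq1$, a site $p$ is called {\it $R$-regular} if
\begin{itemize}
\item[(a)] for each integer $1\leq k\leq R/\vartheta$, the ball $B_{\vartheta k}(p)$ contains a lattice ball of radius $k$ inside $\Lambda$ and one disjoint from $\Lambda$;
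\item[(b)] $\HH_{ab}=H_{ab}$ for all $a,b$ in $\Lambda\cap B_R(p)$ with $B_w(a)\subset\Lambda$.
\end{itemize}
A Lipschitz domain has interior and exterior cones. Hence $\vartheta$ can be fixed, depending only on $\Oo$, such that for every $R$ and all large $L$ the matrix $H_\Lambda+W$ has at least $c_RL^{d-1}$ $R$-regular sites at mutual distances larger than $2R$. The {\it patch} of $p$ is the set of bonds in $\Lambda\cap B_R(p)$.

\begin{proposition}
\label{prop-Patch}
There are $R\geq\vartheta$ and $c>0$ with the following property. Let $\HH$ be a $3M$-local matrix on a finite set $\Lambda$, and let $n$ $R$-regular sites at mutual distances larger than $2R$ be given. Let $V$ have independent entries, uniform on the disc of radius $\epsilon$, on the bonds of their patches and vanish elsewhere. Then $\EM\,\Nn_{U_0}(\HH+V)\geq cn$.
\end{proposition}

\noindent {\bf Proof} of Theorem~\ref{theo-Main}, assuming Proposition~\ref{prop-Patch}. Let us first show that, in the situation of the proposition,
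\begin{equation}
\label{eq-Conc}
\PM\big(\Nn_U(\HH+V)\leq\tfrac12cn\big)\;\leq\;e^{-c'n}\;.
\end{equation}
Choose $\psi\in C_c^\infty(U)$ with $0\leq\psi\leq1$ and $\psi=1$ on $U_0$. The sum of $\psi$ over the eigenvalues is
$$
\Xi\;=\;\frac1{2\pi}\int d^2z\;\Delta\psi(z)\,\log|\det(\HH+V-z)|\;,
$$
and $\Nn_{U_0}\leq\Xi\leq\Nn_U$. The determinant is an affine function $\alpha+\alpha'V_e$ of each entry. The variable $Y=\log|\alpha+\alpha'V_e|-\EM\log|\alpha+\alpha'V_e|$ satisfies $\EM\,e^{|Y|}\leq C$ uniformly in $(\alpha,\alpha')\neq0$, since $|v|^{-1}$ is locally integrable in the plane. Reveal the entries one by one. By Jensen's inequality, the martingale differences $\delta_e$ of $\Xi$ satisfy $\EM\exp(2\pi|\delta_e|/\|\Delta\psi\|_1)\leq C$ conditionally on the past. Hence conditionally $\EM\,e^{-s\delta_e}\leq e^{C's^2}$ for small $s$. There are at most $C_Rn$ entries, so the exponential Markov inequality gives \eqref{eq-Conc}.

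Now set $R_0=2R$ and select $c_RL^{d-1}$ separated regular sites for $H_\Lambda+W$. Each entry of $V$ in their patches can be generated by tossing a coin and, with probability $\lambda$, drawing it from the uniform law. Call a patch good if this happens on all its bonds. The patches are good independently, with a probability bounded below uniformly in $L$. So with probability at least $1-e^{-c''L^{d-1}}$ there are at least $c''L^{d-1}$ good patches. Condition on the coins and on all entries outside the good patches, and add these entries to $H_\Lambda+W$ to form $\HH$. The centers of the good patches remain regular, and \eqref{eq-Conc} implies \eqref{eq-Main}.

For the upper bound, let $\pi$ be the restriction to $\Lambda$ and $K=\pi^*(H_\Lambda+W+V)-H\pi^*$. This operator has bounded norm and rank at most $CL^{d-1}$. The function
$$
\det\big(\one+\pi(H-z)^{-1}K\big)\;=\;\det\big(\pi(H-z)^{-1}\pi^*\big)\,\det(H_\Lambda+W+V-z)
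$$
is holomorphic and bounded by $e^{CL^{d-1}}$ on the strip $|\Re e(z)|<\frac12(g+g')$. Its modulus is at least $e^{-CL^{d-1}}$ at a fixed point far out on the imaginary axis. After mapping the strip to a disc, Jensen's formula bounds the number of its zeros in $U\cap\{|z|\leq T\}$ by $CL^{d-1}$.
\hfill $\Box$

\section{A continuation principle}
\label{sec-Cont}

In the application of the next lemma, $u_j$ is an averaged logarithm of a characteristic polynomial and $t$ is a coupling constant. The point is that few zeros at the single value $t=0$ suffice to continue the derivative in $t$.

\begin{lemma}
\label{lem-Cont}
Let $\Dd_0$ be either empty or an open disc with closure in $\Dd\cap\{|z|<T\}$. Let $u_j$ be plurisubharmonic on $\CM\times\{t\in\CM:|t|<t_0\}$ and pluriharmonic where $z\in\Dd_\infty$. Suppose that
\begin{itemize}
\item[{\rm (i)}] $u_j(z,t)\leq u_j(z,0)+K|t|$ for $z\notin\Dd_0$;
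\item[{\rm (ii)}] the measures $\mu_j=\frac1{2\pi}\Delta_zu_j(\cdot,0)$ satisfy $\mu_j(\Dd)\to0$;
\item[{\rm (iii)}] $h_j(z)=2\,\partial_tu_j(z,0)$ converges to $h(z)$ for $z\in\Dd_\infty$.
\end{itemize}
Then $h$ extends to a holomorphic function on $\Dd$ with $|h|\leq K$.
\end{lemma}

\noindent {\bf Proof.} The measure $\mu_j$ is supported in $\{|z|\leq T\}$. On $\Dd$ one has the Riesz decomposition $u_j(\cdot,0)=\phi_j+\psi_j$, with $\phi_j(z)=\int_\Dd\mu_j(d\zeta)\log|z-\zeta|$ and $\psi_j$ harmonic. Choose $s_j>0$ with $s_j\to0$ and $\mu_j(\Dd)/s_j\to0$, and consider the plurisubharmonic functions
$$
v_j(z,t)\;=\;s_j^{-1}\big(u_j(z,s_jt)-\psi_j(z)\big)\;,\qquad z\in\Dd\;,\quad|t|<t_0/s_j\;.
$$
As $\phi_j(z)\leq\mu_j(\Dd)\log(|z|+T)$, (i) gives $v_j\leq K|t|+o(1)$ locally uniformly for $z\notin\Dd_0$. The maximum principle in $z$ extends this to $\Dd_0$. For $z\in\Dd_\infty$, the function $u_j(z,t)-u_j(z,0)$ is harmonic in $t$, vanishes at $t=0$ and is at most $K|t|$. Hence $|h_j|\leq K$, and the function equals $\Re e(th_j(z))+O(|t|^2)$ uniformly in $j$. Thus $v_j\to\Re e(th(z))$ locally boundedly on $\Dd_\infty\times\CM$.

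A sequence of subharmonic functions on a domain which is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem~3.2.12]{Hor}. One therefore obtains a plurisubharmonic function $v$ on $\Dd\times\CM$ with
$$
v(z,t)\;\leq\;K|t|\;,\qquad v(z,t)\;=\;\Re e(th(z))\quad\mbox{for }z\in\Dd_\infty\;.
$$
Set $\tilde v(z,t)=v(z,t)+v(z,-t)$, and let $\Zz$ be the interior of the set of $z\in\Dd$ with $\tilde v(z,\cdot)\leq0$. It contains $\Dd_\infty$. Let ${\cal B}$ be a disc with closure in $\Dd$ whose boundary contains an open arc $I\subset\Zz$. Given $z_0\in{\cal B}$ and $\delta>0$, Runge's theorem provides a polynomial $\varphi$ with $\varphi(z_0)=1$ and $|\varphi|\leq\delta$ on $\partial{\cal B}\setminus I$. The subharmonic function $z\mapsto\tilde v(z,t\varphi(z))$ is at most $0$ on $I$ and at most $2K|t|\delta$ on the rest of $\partial{\cal B}$. Letting $\delta\to0$ shows $\tilde v(z_0,t)\leq0$, so ${\cal B}\subset\Zz$. It follows that $\Zz$ is closed in $\Dd$, hence equal to $\Dd$.

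Now $\tilde v\leq0$ attains its maximum and therefore vanishes identically. Thus $-v(z,t)=v(z,-t)$ is plurisubharmonic as well, and $v$ is pluriharmonic with $|v|\leq K|t|$. The function $2\,\partial_tv(z,0)$ is the required extension.
\hfill $\Box$

\section{Minors of the limiting resolvent}
\label{sec-Minors}

From here to the end of Section~\ref{sec-Odd}, {\it it is assumed that Proposition~\ref{prop-Patch} is false}. Let us extract a limiting system. To a regular site $p$ associate the triple $(\Lambda,H,\HH)$ translated by $-p$. These triples lie in a compact metric space, the topology being that of pointwise convergence of indicator functions and matrix entries. Cover this space by $\ell_j$ balls of radius $\frac1j$, and take a counterexample $\HH_j$ for $R=\vartheta j$ and $c=(j\ell_j)^{-1}$. At least a fraction $\ell_j^{-1}$ of its given sites have their triples in one ball. They form a set $\Pp_j$ with
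\begin{equation}
\label{eq-Few}
\EM\,\Nn_{U_0}(\HH_j+V)\;\leq\;\tfrac1j\,|\Pp_j|\;.
\end{equation}
Along a subsequence, the triples converge to some $(\Omega,H^\infty,\HH)$, uniformly in $p\in\Pp_j$. By (a), both $\Omega$ and its complement contain arbitrarily large balls. By (b), $\HH_{ab}=H^\infty_{ab}$ for $a,b$ in $\Omega$ with $B_w(a)\subset\Omega$. The operator $H^\infty$ is a limit of translates of $H$. It satisfies \eqref{eq-Gap}, because lower bounds for an operator and its adjoint can be tested on finitely supported vectors. Set
$$
\GG(z)\;=\;(\HH-z)^{-1}\quad\mbox{for }z\in\Dd_\infty\;,\qquad G(z)\;=\;(H^\infty-z)^{-1}\quad\mbox{for }z\in\Dd\;.
$$

A {\it link} is a bond or a diagonal pair $(a,a)$ in $\Omega$. A finite set or sequence of links is {\it admissible} if at most one of its members is not a bond. For even $d$ this is no restriction. For $S=\{(a_0,b_0),\ldots,(a_m,b_m)\}$ introduce the minor
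$$
m_S(z)\;=\;\det\big(\GG_{b_ia_k}(z)\big)_{i,k=0,\ldots,m}\;,
$$
and set $m_\emptyset=1$. If $V$ is supported on finitely many links, then
\begin{equation}
\label{eq-Expand}
\det\big(\one+V\GG(z)\big)\;=\;\sum_Sm_S(z)\prod_{e\in S}V_e\;.
\end{equation}

\begin{lemma}
\label{lem-Minors}
For admissible $S$, the function $m_S$ extends holomorphically to $\Dd$. It is bounded there by a constant which depends on $S$ only through $|S|$.
\end{lemma}

\noindent {\bf Proof.} If two of the $a_i$ coincide, then $m_S=0$. Otherwise, \eqref{eq-Expand} shows that $m_S$ is a universal polynomial in the derivatives
$$
\kappa_{S'}(z)\;=\;\Big(\prod_{e\in S'}\partial_{V_e}\Big)\log\det\big(\one+V\GG(z)\big)\Big|_{V=0}\;,\qquad\emptyset\neq S'\subset S\;.
$$
It is thus enough to prove the claim for $\kappa_S$, where $S=\{e_0,\ldots,e_m\}$, the rows $a_0,\ldots,a_m$ are distinct and $e_1,\ldots,e_m$ are bonds.

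Fix $\eta\in(0,M]$, for odd $d$ so small that $\{|z|\leq\eta\}\subset U_0$. For large $j$ and $p\in\Pp_j$, all bonds of the sample in the rows $a_i+p$ belong to the patch of $p$. With the random matrix $V$ of the $j$th counterexample, set
$$
\chi_p\;=\;\prod_{i=1}^m\frac{2}{\epsilon^2}\,\overline{V_{e_i+p}}\;,\qquad
V^t\;=\;V\,+\,t\sum_{p\in\Pp_j}\chi_p\,|a_0+p\rangle\langle b_0+p|\;,
$$
and
$$
u_j(z,t)\;=\;\frac1{|\Pp_j|}\;\EM\,\log|\det(\HH_j+V^t-z)|\;,\qquad|t|\;<\;t_0\;=\;\tfrac\eta4\big(\tfrac\epsilon2\big)^m\;.
$$
This function is plurisubharmonic. It is pluriharmonic for $z\in\Dd_\infty$ because $\|\HH_j+V^t\|\leq\frac T2$. Let us check the hypotheses of Lemma~\ref{lem-Cont}, of which (ii) is \eqref{eq-Few}.

For $z\in\Dd_\infty$, the function $\varphi_p(V)=\partial_{V_{e_0+p}}\log\det(\HH_j+V-z)$ is holomorphic near the closed polydisc carrying the law of $V$. The orthogonality of monomials gives
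$$
2\,\partial_tu_j(z,0)\;=\;\frac1{|\Pp_j|}\sum_{p\in\Pp_j}\EM\big(\chi_p\,\varphi_p\big)\;=\;\frac1{|\Pp_j|}\sum_{p\in\Pp_j}\Big(\prod_{i=1}^m\partial_{V_{e_i+p}}\Big)\varphi_p(0)\;.
$$
Each summand is a fixed polynomial in entries of $(\HH_j-z)^{-1}$ near $p$. By the Neumann series it converges to $\kappa_S(z)$, uniformly in $p$. This is (iii) with $h=\kappa_S$.

For (i), switch on the shifts $s=t\chi_p$ one patch at a time. Freeze all variables outside the row $a=a_0+p$, and note that none of the $\chi_{p'}$ depends on this row. It suffices to show that the average of $\log|\det|$ over the row is either identically $-\infty$ or a Lipschitz function of the shift $|s|\leq\frac\eta4$, with a constant independent of $S$, $j$ and the frozen variables. The logarithmic potential of the uniform law on a disc of radius $\epsilon$ has Lipschitz constant $\epsilon^{-1}$. If $e_0$ is a bond, the determinant is affine in $V_{e_0+p}+s$, and the claim follows with constant $\epsilon^{-1}$ and $\Dd_0=\emptyset$.

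If $e_0$ is not a bond, then $d$ is odd and $e_0$ is diagonal. Take $\Dd_0=\{|z|<\eta\}$ and $z\notin\Dd_0$. The expansion along the row reads
$$
\det\;=\;\alpha\,(s-z)\,+\,\sum_b\alpha_b\,\big((\HH_j)_{ab}+V_{ab}\big)\;,
$$
where the sum runs over the bonds $(a,b)$ and the cofactors do not depend on the row. Let $\alpha_*=\max_b|\alpha_b|$, so that the sum is bounded by $T\alpha_*$. If $\alpha=0$, nothing depends on $s$. If $\alpha\neq0$ and $4T\alpha_*\leq\eta|\alpha|$, then $|\det|\geq\frac\eta2|\alpha|$ and the Lipschitz constant is at most $\frac2\eta$. In the remaining case, averaging over an entry with $|\alpha_b|=\alpha_*$ gives the constant $\frac{|\alpha|}{\epsilon\alpha_*}\leq\frac{4T}{\epsilon\eta}$. As $|\chi_p|\leq(2/\epsilon)^m$, this proves (i) with a constant $K$ depending on $S$ only through $m$.
\hfill $\Box$

\section{Decay of loops}
\label{sec-Loops}

A {\it loop} is a sequence of links $\ee=((a_1,b_1),\ldots,(a_m,b_m))$, which may be far from each other. Its weight is
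$$
\GG[\ee](z)\;=\;\GG_{b_1a_2}(z)\,\GG_{b_2a_3}(z)\cdots\GG_{b_ma_1}(z)\;,
$$
and $G[\ee]$ is defined in the same way. A minor is a sum over all orderings of its links, whereas the index distinguishes the orderings. The next lemma allows one to separate them.

\begin{lemma}
\label{lem-Cycle}
If all principal minors of an $m\times m$ matrix $Y$ have modulus at most $K$, then $|Y_{12}Y_{23}\cdots Y_{m1}|\leq C(m,K)$.
\end{lemma}

\noindent {\bf Proof.} Let $\varrho$ be the largest geometric mean of the $|Y_{ik}|$ along a cycle, cycles of length one included. It suffices to bound $\varrho$, so let $\varrho>0$. Let $\omega_i\geq1$ be the largest product of the numbers $|Y_{kl}|/\varrho$ along a possibly empty path starting at $i$. It is finite because no cycle has a product above $1$. Then $\omega_i\geq|Y_{ik}|\omega_k/\varrho$, so the matrix $Y'_{ik}=Y_{ik}\omega_k/(\varrho\,\omega_i)$ has entries of modulus at most $1$ and a cycle product of modulus $1$.

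If $\varrho$ were unbounded, a limit point of such matrices $Y'$ would have a non-zero cycle product and vanishing principal minors. Take a shortest cycle with non-zero product. Any further non-zero entry among its indices would produce a shorter one. So the principal minor on these indices equals the cycle product up to a sign, a contradiction.
\hfill $\Box$

\begin{proposition}
\label{prop-Loops}
The weight of every admissible loop extends holomorphically to $\Dd$. For each length $m$ and each compact $\Kk\subset\Dd$ there are $c,C>0$ such that, on $\Kk$,
\begin{equation}
\label{eq-Decay}
|\GG[\ee]|\;\leq\;C\,e^{-c\,\diam(\ee)}\;,\qquad
|\GG[\ee]-G[\ee]|\;\leq\;C\,e^{-c\,\dist(\ee,\ZM^d\setminus\Omega)}\;.
\end{equation}
The first bound also holds for the loops of $H^\infty$ and of all translates of $H$.
\end{proposition}

\noindent {\bf Proof.} Let $\Ee$ be a finite set of bonds in $\Omega$, and let $\GG(z,V)=(\HH+V-z)^{-1}$ for $z\in\Dd_\infty$ and small $V\in\CM^\Ee$. For admissible $S$ set
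$$
f_S(z,V)\;=\;\sum_{S'\subset\Ee\setminus S}m_{S\cup S'}(z)\prod_{e\in S'}V_e\;.
$$
By Lemma~\ref{lem-Minors} this is holomorphic on $\Dd\times\CM^\Ee$, and $f_\emptyset(z,0)=1$. By \eqref{eq-Expand} and the multiplicativity of the determinant, the minor of $\GG(z,V)$ associated to $S$ is $f_S/f_\emptyset$. In particular, $\GG_{ba}(z,V)$ extends meromorphically to $\Dd\times\CM^\Ee$ for every link $(a,b)$.

Next let $x_0,\ldots,x_k$ be a walk whose steps belong to $\Ee$ in both orientations. Let us show by induction on $k$ that $\GG_{x_0x_k}(z,V)$ extends meromorphically. This is known for $k\leq1$. For $k\geq2$ one has
$$
\GG_{x_0x_k}\,\GG_{x_{k-1}x_1}\;=\;-\,\partial_{V_{(x_k,x_{k-1})}}\,\GG_{x_0x_1}\;.
$$
The right side is meromorphic, and so is $\GG_{x_{k-1}x_1}$ by induction. The latter is not identically zero. Indeed, its coefficient of $z^{-k+1}$ at infinity is $-((\HH+V)^{k-2})_{x_{k-1}x_1}$, and the part of degree $k-2$ of this polynomial contains the monomial of the reversed walk. Division completes the induction.

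Given an admissible loop, choose $\Ee$ to contain such a walk from $b_i$ to $a_k$ for all $i,k$ for which a walk along bonds of $\Omega$ exists. For the other pairs $\GG_{b_ia_k}(z,V)$ vanishes identically. The matrix $Y=(\GG_{b_ia_k}(z,V))_{i,k}$ is therefore meromorphic on $\Dd\times\CM^\Ee$. By the identity theorem each of its principal minors is zero or of the form $f_S/f_\emptyset$. Lemma~\ref{lem-Cycle}, applied off the polar sets, shows that $Y_{12}\cdots Y_{m1}$ is locally bounded on $\{f_\emptyset\neq0\}$. By Riemann's extension theorem it is holomorphic there. Its restriction to $V=0$ extends $\GG[\ee]$ to $\Dd$. By continuity and Lemmas~\ref{lem-Minors} and \ref{lem-Cycle}, this extension is bounded by a constant depending only on $m$.

On $\Dd_\infty$ the Neumann series gives $|\GG_{ab}|\leq\frac2T\,2^{-|a-b|/r}$. Moreover, the series for $\GG_{ab}$ and $G_{ab}$ agree up to an order proportional to the distance of $a$ from $\ZM^d\setminus\Omega$, less a constant. This proves \eqref{eq-Decay} on $\Dd_\infty$. By the two-constants theorem there is $\theta\in(0,1)$, depending only on $\Kk$ and $\Dd$, such that
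$$
\sup_\Kk|h|\;\leq\;\Big(\sup_{\Dd_\infty}|h|\Big)^{\theta}\,\Big(\sup_\Dd|h|\Big)^{1-\theta}
$$
for all bounded holomorphic $h$ on $\Dd$. All weights in question are uniformly bounded on $\Dd$, so the claims follow.
\hfill $\Box$

\vspace{.2cm}

Let us apply this to traces. The center $y$ will move along lines parallel to the axes through points of $(\ZM+\frac12)^d$. Since $d\geq2$, it keeps distance at least $\frac12$ from $\ZM^d$. A dot denotes the derivative along such a line. The operator $F_y$ multiplies by a matrix $F_y(a)$, and for all links $(a,b)$
\begin{equation}
\label{eq-F}
\|F_y(a)-F_y(b)\|\,+\,\|\dot F_y(a)\|\,+\,\|\ddot F_y(a)\|\;\leq\;C\,|a-y|^{-1}\;.
\end{equation}
Call an operator supported on links {\it decaying} if its entries are $O(|a-y|^{-1})$. It is then a finite sum of weighted shifts with weights in $\ell^{d+1}$ and thus lies in the Schatten class $\Ss_{d+1}$. A {\it loop sum} is a finite linear combination of traces
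$$
\widehat\Tt(z,y)\;=\;\Tr\big(Z_1\GG(z)\cdots Z_m\GG(z)\big)\;=\;\sum_\ee t_y(\ee)\,\GG[\ee](z)\;,
$$
in which the $Z_i$ are supported on links and have bounded entries, at least $d+1$ of them are decaying, and only admissible loops have a non-zero coefficient. In all cases below, the entry of $Z_i$ on a link is a polynomial in the entry of $\HH$ on that link and the values of $F,F^*,\dot F,\dot F^*$ at its ends. The coefficients satisfy
$$
|t_y(\ee)|\;\leq\;C\,(1+\diam(\ee))^{d+1}\,|a_1-y|^{-d-1}\;.
$$
Let $\Tt(z,y)$ be the same expression built from $H^\infty$ on all of $\ZM^d$.

\begin{lemma}
\label{lem-Sums}
The series for $\widehat\Tt$ converges locally uniformly in $z\in\Dd$ and $y$, and so extends $\widehat\Tt$ holomorphically to $\Dd$. The following holds uniformly on compact subsets of $\Dd$.
\begin{itemize}
\item[{\rm (i)}] If $B_k(y)\cap\Omega=\emptyset$, then $\widehat\Tt(z,y)=O(k^{-1})$.
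\item[{\rm (ii)}] If $B_k(y)\subset\Omega$, then $\widehat\Tt(z,y)-\Tt(z,y)=O(k^{-1})$.
\item[{\rm (iii)}] For fixed $y$, $\Tt(z,y)$ is a limit of the same expressions built from translates of $H$.
\end{itemize}
\end{lemma}

\noindent {\bf Proof.} By \eqref{eq-Decay}, the loops with a given $a_1$ contribute at most $C|a_1-y|^{-d-1}$. This gives the convergence and (i). In (ii), the loops with $|a_1-y|\geq\frac k4$ or $\diam(\ee)\geq\frac k4$ contribute $O(k^{-1})$ to both sums. The number of other loops is polynomial in $k$. For large $k$ they have the same coefficients in both sums, and their weights differ by $O(e^{-ck/2})$. For (iii), the weights for the translates converging to $H^\infty$ converge on $\Dd_\infty$, hence locally uniformly on $\Dd$ by Vitali's theorem. Dominated convergence concludes the proof.
\hfill $\Box$

\section{Vanishing of the even index}
\label{sec-Even}

Let $d$ be even. Close the path $\gamma$ by an arc in $\Dd_\infty$ which passes to the left of the origin, and call the resulting contour $\Gamma\subset\Dd$. By \eqref{eq-F}, the operator $Z=F\HH F^*-\HH$ and its derivative $\dot Z$ are decaying, and $Z$ is continuously differentiable in $\Ss_{d+1}$. For $z\in\Dd_\infty$, the operator $\one+\GG Z=\GG F(\HH-z)F^*$ is invertible with inverse $F\GG F^*(\HH-z)$. Hence the regularized determinant
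$$
\delta(z,y)\;=\;{\det}_{d+1}\big(\one+\GG(z)Z\big)
$$
does not vanish. Recall \cite[Chapter~9]{Sim} that the logarithmic derivative of ${\det}_{d+1}(\one+Y)$ is $\Tr((-Y)^d(\one+Y)^{-1}\partial Y)$. Therefore
\begin{align}
\widehat\tau(z,y)\;=\;\delta^{-1}\,\partial_z\delta&\;=\;\Tr\big((\GG Z)^d\,F\GG F^*\,\GG Z\big)\;,
\label{eq-Tau}\\
\widehat\beta(z,y)\;=\;\delta^{-1}\,\dot\delta&\;=\;\Tr\big((\GG Z)^d\,F\GG F^*\,\dot Z\big)\;.
\nonumber
\end{align}
Both are loop sums. For a path $s\mapsto y_s$ of centers from $y$ to $y'$ one obtains
$$
\widehat\tau(z,y')-\widehat\tau(z,y)\;=\;\partial_z\int ds\;\widehat\beta(z,y_s)\;,\qquad z\in\Dd_\infty\;.
$$
By Lemma~\ref{lem-Sums}, the left side and the integral extend to single-valued holomorphic functions on $\Dd$, where the identity persists. Consequently
$$
\nu\;=\;\oint_\Gamma\frac{dz}{2\pi\imath}\;\widehat\tau(z,y)
$$
does not depend on $y$. Placing $y$ in larger and larger balls outside $\Omega$ gives $\nu=0$ by Lemma~\ref{lem-Sums}(i). On the other hand, the same integral built from any translate of $H$ equals $\Ind(H)$ by Proposition~\ref{prop-Index} in the appendix. By Lemma~\ref{lem-Sums}(iii), this remains true for $H^\infty$ and every $y$. Placing $y$ in larger and larger balls inside $\Omega$ gives $\nu=\Ind(H)\neq0$ by Lemma~\ref{lem-Sums}(ii). This contradiction proves Proposition~\ref{prop-Patch} for even $d$.

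\section{Chiral systems in odd dimension}
\label{sec-Odd}

Let now $d$ be odd, so that $0\in\Dd$ and $F^2=\one$. For $z\in\Dd_\infty$ write, in the chiral grading,
$$
\HH\;=\;\begin{pmatrix}0&\widehat B\\ \widehat A&0\end{pmatrix}\;,\qquad
\GG(z)\;=\;\begin{pmatrix}G_+&X\\ \ast&G_-\end{pmatrix}\;.
$$
The block $X$ inverts $\widehat A$ up to terms carrying a factor $z$:
\begin{equation}
\label{eq-Param}
X\widehat A\;=\;\one+zG_+\;,\qquad\widehat AX\;=\;\one+zG_-\;.
\end{equation}
The commutator $Z=[F,\widehat A]$ is decaying, is supported on bonds and anti-commutes with $F$. Set $Y=XZ$ and $Y'=ZX$, and consider the loop sum
$$
\widehat\iota(z,y)\;=\;\Tr\big(Y^{d+2}\big)\;.
$$

\begin{lemma}
\label{lem-Odd}
On $\Dd_\infty$, the derivative of $\widehat\iota$ in $y$ is $z$ times a loop sum.
\end{lemma}

\noindent {\bf Proof.} The derivative is $(d+2)\Tr(Y^{d+1}X[\dot F,\widehat A])$. Since $Y^{d+1}X=XY'^{\,d+1}$, \eqref{eq-Param} shows that this trace equals
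\begin{equation}
\label{eq-Four}
\Tr\big(Y'^{\,d+1}\dot F\big)\,-\,\Tr\big(Y^{d+1}\dot F\big)\,+\,z\,\Tr\big(G_-Y'^{\,d+1}\dot F\big)\,-\,z\,\Tr\big(Y^{d+1}G_+\dot F\big)\;.
\end{equation}
Again by \eqref{eq-Param}, one has $[F,X]=-XZX+z\Theta$ with $\Theta=XFG_--G_+FX$. It follows that $FY+YF=-Y^2+z\Theta Z$ and $FY'+Y'F=Y'^{\,2}-zZ\Theta$, and hence
\begin{equation}
\label{eq-Square}
[F,Y^2]\;=\;z\,[\Theta Z,Y]\;,\qquad[F,Y'^{\,2}]\;=\;-\,z\,[Z\Theta,Y']\;.
\end{equation}
As $\dot F$ anti-commutes with $F$, every trace class operator $N$ satisfies $\Tr(N\dot F)=\frac12\Tr([F,N]\dot FF)$. Apply this to the first two terms of \eqref{eq-Four}. Because $d+1$ is even, the Leibniz rule and \eqref{eq-Square} extract a factor $z$ from them as well.

Every trace multiplying $z$ now contains $d+1$ factors $Z$ and $d+2$ blocks of $\GG$. In cyclic order, $d+1$ of the spaces between consecutive blocks contain one factor $Z$, possibly together with multiplication operators. These are supported on bonds. The one remaining space contains only $F$ or $\dot F$ and is supported on diagonal links. Hence only admissible loops occur.
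\hfill $\Box$

\vspace{.2cm}

Integrate the identity of Lemma~\ref{lem-Odd} along a path of centers, continue it to $\Dd$ and evaluate at $z=0$. This shows that $\widehat\iota(0,y)$ does not depend on $y$. It vanishes by Lemma~\ref{lem-Sums}(i). For the bulk operator $H$, the block $X$ at $z=0$ is $A^{-1}$. Therefore Proposition~\ref{prop-Index} and Lemma~\ref{lem-Sums}(ii) and (iii) give $\widehat\iota(0,y)=-2^{d+2}\,\Ind(H)\neq0$. This contradiction completes the proofs of Proposition~\ref{prop-Patch} and Theorem~\ref{theo-Main}.

\section{Removing the boundary eigenvalues}
\label{sec-Counter}

This section proves Theorem~\ref{theo-Counter}. Fix $g_1\in(g',g)$. Remove $w_0$ outer layers from $\Lambda$ to obtain a cube $\Lambda'$, where $w_0$ will be chosen at the end. The orbitals of the removed layers are decoupled and used to build a circuit. Let $\Sigma$ be the set of orbitals of $\Lambda'$ within distance $r$ of its complement, and let $n=|\Sigma|$, which is assumed to be large. No constant below depends on $\Lambda$ or $w_0$. The vertices of a finite connected graph can be listed so that consecutive ones have distance at most $3$ \cite{Sek}. Hence $\Sigma=\{x_1,\ldots,x_n\}$ with $|x_j-x_{j+1}|\leq3$. The first step separates the eigenvalues in the gap.

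\begin{lemma}
\label{lem-Sep}
There is a potential $v:\Sigma\to[0,1]$ such that $H_0=H_{\Lambda'}+v$ has at most $n$ eigenvalues $\lambda_i$ in $(-g_1,g_1)$, all simple, and these and their normalized eigenvectors $\psi_i$ satisfy
\begin{equation}
\label{eq-Sep}
\prod_{k\neq i}|\lambda_i-\lambda_k|\;\geq\;e^{-Cn}\;,\qquad\|\chi_\Sigma\psi_i\|\;\geq\;c_0\;>\;0\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} For $\psi$ in the spectral subspace of $H_0$ for $(-g_1,g_1)$, extended by zero,
$$
g\,\|\psi\|\;\leq\;\|H\psi\|\;\leq\;g_1\|\psi\|\,+\,(1+\|H\|)\,\|\chi_\Sigma\psi\|\;.
$$
So $\|\chi_\Sigma\psi\|\geq c_0\|\psi\|$ on this subspace, whose dimension is thus at most $n$.

Draw the values of $v$ independently and uniformly. The higher order Minami estimate \cite{GV,BHS} states that, for a selfadjoint matrix plus such a potential and for $\Im m(z)>0$, each $k\times k$ principal minor of $\Im m((H_0-z)^{-1})$ with indices in $\Sigma$ has expectation at most $\pi^k$. Suppose that a subinterval of $(-g_1,g_1)$ of length $s$ contains $k$ eigenvalues, and let $z$ be its midpoint plus $\imath s$. Then $\chi_\Sigma\Im m((H_0-z)^{-1})\chi_\Sigma$ has $k$ eigenvalues of size at least $\frac{c_0^2}{2s}$, so the sum of its $k\times k$ principal minors is at least $(\frac{c_0^2}{2s})^k$. This event therefore has probability at most $\binom nk(Cs)^k\leq(C_1ns/k)^k$.

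For $2\leq k\leq n$ set $s_k=\eta\,k\,n^{-k/(k-1)}\leq\eta$. There are at most $C/s_k$ subintervals of length at most $s_k$ such that every subinterval of length $s_k/2$ lies in one of them. The probability that, for some $k$, there are $k$ eigenvalues within a length $s_k/2$ is hence at most
$$
\sum_{k=2}^n\frac C{s_k}\Big(\frac{C_1ns_k}k\Big)^k\;=\;\sum_{k=2}^n\frac{C\,(C_1\eta)^k}{\eta\,k}\;,
$$
which is below $1$ for a small fixed $\eta\leq1$. Choose $v$ outside this event. The $(k-1)$th neighbor of $\lambda_i$ on either side then has distance at least $s_k/2$. The product in \eqref{eq-Sep} is thus at least $\prod_{k=2}^n(s_k/2)^2$, and this is at least $e^{-Cn}$ because $n!\geq(n/e)^n$ and $\sum_{k=2}^n\frac{\log n}{k-1}\leq Cn$.
\hfill $\Box$

\vspace{.2cm}

The second step attaches one input and one output. Set $\beta=\|H\|+2$. Add two chains of orbitals $\alpha_1,\ldots,\alpha_n$ and $\alpha'_1,\ldots,\alpha'_n$ with on-site energy $\beta$, and set
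$$
H_1\;=\;(H_0\oplus\beta\one)\,+\,\sum_{j=1}^{n-1}\big(|\alpha_{j+1}\rangle\langle\alpha_j|+|\alpha'_{j+1}\rangle\langle\alpha'_j|\big)\,+\,\sum_{j=1}^n\big(\xi_j|x_j\rangle\langle\alpha_j|+\xi'_j|\alpha'_j\rangle\langle x_j|\big)\;.
$$
This matrix is block triangular, and its spectrum consists of $\beta$ and the spectrum of $H_0$. The function $\Phi(z)=\langle\alpha'_n|(z-H_1)^{-1}|\alpha_1\rangle$ has at $\lambda_i$ the residue
$$
\rho_i\;=\;\Big(\sum_{j=1}^n\xi'_j\,(\lambda_i-\beta)^{j-n-1}\,\psi_i(x_j)\Big)\Big(\sum_{j=1}^n\xi_j\,(\lambda_i-\beta)^{-j}\,\overline{\psi_i(x_j)}\Big)\;.
$$
By \eqref{eq-Sep}, each of these at most $2n$ linear forms has a coefficient of modulus at least $e^{-Cn}$. If the $\xi_j,\xi'_j$ are independent and uniform in the unit disc, a given form is smaller than $\frac1{2n}$ times its largest coefficient with probability at most $\frac1{4n^2}$. Hence they can be fixed so that $|\rho_i|\geq e^{-Cn}$ for all $i$.

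\vspace{.2cm}

The third step designs the feedback. Let $\Gg$ be the Riemann sphere with the two closed discs of diameters $[g_1,\beta]$ and $[-\beta,-g_1]$ removed. In the variable $\zeta=\frac{z-\sigma}{z+\sigma}$ with $\sigma=\sqrt{g_1\beta}$, this is an annulus centered at $0$. The set $\Kk=\{|\Re e(z)|\leq g'\}\cup\{|z|\geq2\beta\}\cup\{\infty\}$ is compact in $\Gg$. Put
$$
f(z)\;=\;\prod_i\frac{z-\lambda_i}{z-\beta}\;,\qquad\phi(z)\;=\;\frac{p_0(z)}{(z-\beta)^{2n}}\;,\qquad\Psi\;=\;\frac1f\,+\,\phi\,\Phi\;,
$$
where $p_0$ is the Lagrange polynomial, of degree less than $n$, for which $\phi(\lambda_i)=-(\rho_if'(\lambda_i))^{-1}$. By \eqref{eq-Sep} its coefficients are bounded by $e^{Cn}$. The poles of $\Psi$ at the $\lambda_i$ cancel, so $\Psi$ is holomorphic on $\Gg$, with $\Psi(\infty)=1$.

On each fixed compact subset of $\Gg$ one has $|\Psi|\leq e^{Cn}$. Indeed, if $\lambda_i$ is the eigenvalue closest to $z$, then $|z-\lambda_k|\geq\frac12|\lambda_i-\lambda_k|$ for all $k$. Together with \eqref{eq-Sep} and the selfadjointness of $H_0$, this gives the bound outside the discs of radius $n^{-2}$ around the $\lambda_i$. The components of the union of these discs have diameter at most $\frac2n$, and on them the maximum principle applies.

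The Laurent series of $\Psi$ in $\zeta$ converges geometrically on $\Kk$. There is hence a fixed integer $m_0$ such that its truncation $\Psi_m$ to the powers between $-m$ and $m=m_0n$ satisfies $|f(\Psi_m-\Psi)|\leq\frac14$ on $\Kk$. Therefore
\begin{equation}
\label{eq-Bezout}
f\,(\Psi_m-\phi\,\Phi)\;=\;1+f\,(\Psi_m-\Psi)\;\neq\;0\qquad\mbox{on }\Kk\;.
\end{equation}
One has $\Psi_m=c_1q_0(z)(z^2-\sigma^2)^{-m}$, where $|c_1-1|\leq\frac14$ and $q_0$ is monic of degree $2m$. For $|z|\geq2\beta$ one has $|f\phi\Phi|\leq e^{Cn}|z|^{-n}$, which is at most $\frac14$ once $|z|$ exceeds a fixed constant. There $|f\Psi_m-1|\leq\frac12$, so the roots of $q_0$ are bounded independently of $n$. Write $\phi/\Psi_m={\sf p}/{\sf q}$ with
$$
{\sf p}(z)\;=\;c_1^{-1}\,p_0(z)\,(z^2-\sigma^2)^m\;,\qquad{\sf q}(z)\;=\;(z-\beta)^{2n}\,q_0(z)\;.
$$
With $\ell=2+2m_0$, the polynomial ${\sf q}$ is monic of degree $\ell n$, while $\deg{\sf p}\leq(\ell-1)n$.

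\vspace{.2cm}

The last step realizes ${\sf p}/{\sf q}$ by a local matrix. Factor ${\sf p}=c_2\prod_k(\mu_kz-\nu_k)$ with $\max\{|\mu_k|,|\nu_k|\}=1$. By Jensen's formula, $|c_2|\leq\max_{|z|=1}|{\sf p}(z)|\leq e^{Cn}$. Distributing the linear factors and an $n$th root of $c_2$ over $n$ groups gives
$$
{\sf p}\;=\;\prod_{j=1}^n{\sf p}_j\;,\qquad{\sf q}\;=\;\prod_{j=1}^n{\sf q}_j\;,
$$
where ${\sf q}_j$ is monic of degree $\ell$, $\deg{\sf p}_j<\ell$, and all coefficients are bounded independently of $n$. If $N_j$ is the companion matrix of ${\sf q}_j$, then ${\sf p}_j/{\sf q}_j=\langle\eta'_j|(z-N_j)^{-1}|\eta_j\rangle$ with bounded vectors $\eta_j,\eta'_j\in\CM^\ell$. The cascade $N=\bigoplus_jN_j+\sum_{j<n}|\eta_{j+1}\rangle\langle\eta'_j|$ satisfies $\det(z-N)={\sf q}$ and $\langle\eta'_n|(z-N)^{-1}|\eta_1\rangle={\sf p}/{\sf q}$. Close the circuit by setting
$$
H_2\;=\;\begin{pmatrix}H_1&|\alpha_1\rangle\langle\eta'_n|\\ |\eta_1\rangle\langle\alpha'_n|&N\end{pmatrix}\;.
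$$
The Schur complement formula gives
$$
\det(z-H_2)\;=\;\det(z-H_1)\,({\sf q}-{\sf p}\,\Phi)\;=\;\frac{\det(z-H_1)}{c_1f}\;(z-\beta)^{2n}(z^2-\sigma^2)^m\;f\,(\Psi_m-\phi\,\Phi)\;.
$$
By the choice of $f$ and by \eqref{eq-Bezout}, this has no zero with $|\Re e(z)|\leq g'$.

It remains to place the auxiliary orbitals. Assign to $x_j$ the orbitals $\alpha_j,\alpha'_j$ and the $\ell$ orbitals of $N_{n+1-j}$. All added couplings then join orbitals belonging to equal or consecutive $j$. Project $x_j$ to a nearest face of $\Lambda'$ and consider the outward normal segment of $w_0$ sites in $\Lambda\setminus\Lambda'$. Distinct segments are disjoint, and each is obtained from at most $rq$ of the $x_j$. So for $w_0=r(\ell+2)$ the assigned orbitals fit into these segments. Give all unused orbitals of $\Lambda\setminus\Lambda'$ the on-site energy $\beta$. The resulting matrix is of the form $H_\Lambda+W$, with range, depth and entries of $W$ bounded independently of $\Lambda$. This proves Theorem~\ref{theo-Counter}.

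\appendix

\section{Trace formulas for the index}
\label{sec-Index}

The following formulas are variants of the index of a pair of projections \cite{ASS}.

\begin{proposition}
\label{prop-Index}
Let $H$ be $M$-local and satisfy \eqref{eq-Gap}. For even $d$, let $\tau$ be the expression \eqref{eq-Tau} built from $H$. Then
$$
\oint_\Gamma\frac{dz}{2\pi\imath}\;\tau(z,y)\;=\;\Ind(H)\;.
$$
For odd $d$ one has $\Tr\big((A^{-1}[F,A])^{d+2}\big)=-2^{d+2}\,\Ind(H)$.
\end{proposition}

\noindent {\bf Proof.} The bounded operators whose commutator with $F$ lies in $\Ss_{d+1}$ form a Banach $*$-algebra which is closed under holomorphic functional calculus. It contains $H$ by \eqref{eq-F}.

Let $d$ be even and $H'=FHF^*$. The integral is the winding number of ${\det}_{d+1}((H-z)^{-1}(H'-z))$ along $\Gamma$, or equivalently along the boundary of a large left half-disc. This number is defined for every pair of line-gapped operators with difference in $\Ss_{d+1}$. It is constant along norm-continuous paths of such pairs whose difference is continuous in $\Ss_{d+1}$. Let $Q=PP^*(\one-(P-P^*)^2)^{-1}$ be the orthogonal projection onto $\Ran(P)$. As in \cite[Section~6]{CKS}, the segments from $H$ to $\one-2P$ and from there to $\one-2Q$ consist of line-gapped operators, and $\Ind(H)=\Ind(QFQ|_{\Ran(Q)})$. The segments lie in the above algebra, so the pair can be replaced by $(\one-2Q,\one-2Q')$ with $Q'=FQF^*$.

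The finite-dimensional spaces $\Ran(Q')\cap\Ker(Q)$ and $\Ran(Q)\cap\Ker(Q')$ reduce both projections. On their orthogonal complement $\|Q'-Q\|<1$. There the selfadjoint operators $\one-2(tQ+(1-t)Q')$, $t\in[0,1]$, are invertible, since their square is $\one-4t(1-t)(Q'-Q)^2$. So the complement contributes no winding. On the two spaces, $(H-z)^{-1}(H'-z)$ has become $(\frac{z+1}{z-1})^{\pm1}$. The winding number is thus the difference of their dimensions, which are those of the kernel and the cokernel of $QFQ|_{\Ran(Q)}$.

Let $d$ be odd. Then $A^{-1}[F,A]=2(E_0-E)$, where $E_s=A_s^{-1}EA_s$ and $A_s=A|A|^{-s}$. The path $s\in[0,1]\mapsto E_s-E$ is smooth in $\Ss_{d+1}$. The operator $(E_s-E)^2$ commutes with the idempotent $E_s$, while $\partial_sE_s$ is off-diagonal with respect to $E_s$. Hence $\Tr((E_s-E)^{d+1}\partial_sE_s)=0$, and $\Tr((E_s-E)^{d+2})$ is constant. For $s=1$ the operator $A_1$ is unitary and $E_1$ is an orthogonal projection. By \cite{ASS} the trace then equals
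$$
\dim\big(\Ran(E_1)\cap\Ker(E)\big)\,-\,\dim\big(\Ran(E)\cap\Ker(E_1)\big)\;=\;\Ind(EA_1^*E+\one-E)\;,
$$
which is $-\Ind(H)$.
\hfill $\Box$

\end{document}
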